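\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\rad{\operatorname{rad}}
\def\coker{\operatorname{coker}}
\def\mod{\operatorname{\mathsf{mod}}}
\def\Filt{\operatorname{\mathsf{Filt}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The size of a $\tau$-tilting finite algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a basic $\tau$-tilting finite algebra with $n$ simple modules, whose bricks have dimension at most $d$. We prove that the dimension of $A$ equals the largest dimension of the deformation algebra of a brick, up to a factor bounded in terms of $n$ and $d$. We deduce that a complete algebra with finitely many bricks grows exactly as fast as the deformation algebras of its bricks.
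\end{abstract}
\maketitle

\section{Introduction}

Throughout, $K$ is an algebraically closed field of arbitrary characteristic and $A$ is a basic finite-dimensional $K$-algebra. A module $B$ with $\End_A(B)=K$ is a \emph{brick}. By a theorem of Demonet, Iyama and Jasso \cite{DIJ}, there are finitely many bricks precisely when $A$ is \emph{$\tau$-tilting finite}, that is, has finitely many basic support $\tau$-tilting modules in the sense of \cite{AIR}. This in turn holds precisely when the bricks have bounded dimension \cite{ST}.

This condition has been decided in many families, for instance for Borel--Schur algebras by Wang \cite{W1}, using the one-point extension criteria of \cite{W2}. Such classifications raise a general question: how large can a $\tau$-tilting finite algebra be? The list of bricks alone gives no bound. A local algebra has a single brick, and factoring out central elements of the radical does not change the support $\tau$-tilting modules \cite{EJR}.

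We show that local algebras attached to the bricks are the only additional information needed. Let $\Filt B$ be the category of iterated self-extensions of a brick $B$. If $A$ is $\tau$-tilting finite, then $\Filt B\simeq\mod\Lambda_B$ for a finite-dimensional local algebra $\Lambda_B$, the noncommutative \emph{deformation algebra} of $B$; see \cite{Laudal,Kawamata}. Put
\[
w(A):=\max\{\dim\Lambda_B\mid B\text{ is a brick}\}.
\]

\begin{mainthm}\label{thm:1}
Let $A$ be $\tau$-tilting finite with $n$ simple modules, and suppose that every brick has dimension at most $d$. Then
\[
d^{\,2-2n}\,w(A)\ \leq\ \dim A\ \leq\ C(n,d)\,w(A),
\]
where $C(n,d)=(5m^{2n})^{m^{3n}}$ and $m=d^2+1$.
\end{mainthm}

The content of the theorem is that the upper bound is \emph{linear} in $w(A)$; the constant has not been optimized. A path can pass through several local pieces of $A$ in succession, so one would expect their dimensions to multiply. Example~\ref{ex:product} shows this happening for $\tau$-tilting infinite algebras. Under the hypotheses of the theorem, any such product is already accounted for by a single brick. Simple modules are not enough for this purpose, by Example~\ref{ex:nakayama}.

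The proof uses Harder--Narasimhan filtrations on both sides of the bimodule $A$. The filtration on the left turns out to preserve semistability on the right, so each resulting layer has a left slope and a right slope. If the left slope is at least the right one, a $\tau$-rigid module bounds the layer. The remaining layers are bounded with the opposite slope function.

Our second result concerns \emph{complete algebras}, by which we mean quotients $\Lambda$ of the completed path algebra of a finite quiver by a closed ideal contained in the square of the arrow ideal. Let $J$ be the radical of $\Lambda$ and put $h_\Lambda(N):=\dim\Lambda/J^N$. Bricks are taken to be finite-dimensional and nilpotent. Each $\Lambda_B$ is now a complete local algebra, possibly of infinite dimension.

\begin{mainthm}\label{thm:2}
Let $\Lambda$ be a complete algebra with $n$ simple modules and finitely many bricks, all of dimension at most $d$. Put $H(N):=\max_B h_{\Lambda_B}(N)$. Then, for every $N\geq1$,
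\[
H(N)\leq d^{\,2n-2}\,h_\Lambda(dN)
\qquad\text{and}\qquad
h_\Lambda(N)\leq C(n,d)\,H(nd^{\,n-1}N).
\]
\end{mainthm}

No noetherian hypothesis is made, and $\Lambda$ need not be finite over its centre. For example, if $\Lambda$ has finitely many bricks and each satisfies $\dim\Ext^1(B,B)\leq1$, then $\Lambda$ grows at most linearly.

The closest earlier results known to us concern the contraction algebras of smooth threefold flops \cite{DW}. Their dimension is an explicit linear combination of Gopakumar--Vafa invariants, by Toda's formula \cite{Toda}; see also \cite{NW}. Theorem~\ref{thm:1} is less precise, but it holds for every $\tau$-tilting finite algebra. Our main tools are the reduction theorem of Jasso \cite{Jasso} and the description of King's stability \cite{King} by $\tau$-rigid modules, due to Br\"ustle--Smith--Treffinger \cite{BST} and Yurikusa \cite{Yurikusa}. Silting theory over complete path algebras is studied in \cite{KLT}.

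The central open problem in this area is the second brick--Brauer--Thrall conjecture, which predicts infinitely many bricks of one dimension over every $\tau$-tilting infinite algebra; see \cite{MP1}, and \cite{MP2} for the $E$-infinite case. We do not settle it. Our theorems take the bound $d$ as given and do not produce one.

Section~\ref{sec:prelim} collects the facts on stability that we use. Theorem~\ref{thm:1} is proved in Section~\ref{sec:dimension}, and Theorem~\ref{thm:2} in Section~\ref{sec:growth}.

\section{Preliminaries}\label{sec:prelim}

Modules are finite-dimensional, and are right modules unless stated otherwise. We fix a decomposition $1=e_1+\cdots+e_n$ into primitive orthogonal idempotents and write $P_i=e_iA$ and $D=\Hom_K(-,K)$. For a weight $\eta\in\mathbb R^n$, put
\[
\eta(X):=\sum_i\eta_i\dim Xe_i .
\]
A module $X$ is \emph{$\eta$-semistable} if $\eta(X)=0$ and $\eta(Y)\leq0$ for every submodule $Y$. It is \emph{$\eta$-stable} if, in addition, $X\neq0$ and the inequality is strict for $0\neq Y\neq X$. The $\eta$-semistable modules are closed under kernels, cokernels and extensions. The simple objects of this abelian category are the $\eta$-stable modules, and they are bricks \cite{King}.

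\subsection{Harder--Narasimhan filtrations}
Fix $\theta\in\mathbb Q^n$. The \emph{slope} of $X\neq0$ is $\mu(X):=\theta(X)/\dim X$. For $s\in\mathbb R$, put
\[
\eta_s:=\theta-s(1,\ldots,1),
\qquad\text{so that}\qquad
\eta_s(X)=(\mu(X)-s)\dim X .
\]
We call $X$ \emph{$\mu$-(semi)stable of slope $s$} if it is $\eta_s$-(semi)stable.

Every module has a unique \emph{Harder--Narasimhan filtration}
\[
0=X_0\subset X_1\subset\cdots\subset X_r=X
\]
whose factors are nonzero and $\mu$-semistable, with strictly decreasing slopes \cite{Rudakov}. Each of these slopes is the slope of a $\mu$-stable module. Let $X_{>t}$ be the term formed by the factors of slope greater than $t$. Every homomorphism $X\to Y$ maps $X_{>t}$ into $Y_{>t}$. In particular, the Harder--Narasimhan filtration of a bimodule, viewed as a right module, consists of sub-bimodules.

\subsection{$\tau$-tilting finiteness and stability}
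For the rest of this section, $A$ is $\tau$-tilting finite and its bricks have dimension at most $d$.

The $g$-vector of a two-term complex $P^-\to P^+$ of projectives is $[P^+]-[P^-]\in\mathbb Z^n$. The $g$-vectors of the indecomposable summands of a two-term presilting complex span a cone. These cones form a finite complete fan in $\mathbb R^n$, the \emph{$g$-fan} \cite{DIJ}. Each maximal cone is generated by a basis of $\mathbb Z^n$, and the two terms of a minimal presilting complex have no common summand \cite{AIR}. Thus every integer vector is the $g$-vector of a presilting complex. The description in \cite{BST,Yurikusa} of the torsion pairs of such a complex gives the following.

\begin{proposition}[{\cite{BST,Yurikusa}}]\label{prop:presentation}
Let $\eta\in\mathbb Z^n$ and $P^\pm:=\bigoplus_iP_i^{\max(\pm\eta_i,0)}$. There is a map $p\colon P^-\to P^+$ with the following properties.
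\begin{enumerate}
\item Every nonzero quotient $X$ of $\coker p$ satisfies $\eta(X)>0$.
\item If $\eta(X')\geq0$ for every quotient $X'$ of $X$, then $\Hom_A(p,X)$ is surjective.
\item A module $X$ is $\eta$-semistable if and only if $\Hom_A(p,X)$ is bijective.
\end{enumerate}
\end{proposition}

We also need the description of the walls.

\begin{proposition}[{\cite{Jasso,BST,Yurikusa,DIRRT}}]\label{prop:walls}
\leavevmode
\begin{enumerate}
\item No nonzero module is semistable for a weight in the interior of a maximal cone.
\item The weights in the relative interior of an $(n-1)$-dimensional cone all have the same semistable modules. These form the category $\Filt B$ for a single brick $B$. Every brick arises in this way.
\item For every brick $B$, there is an indecomposable $\tau$-rigid module $M$ and a quotient algebra $\Lambda_B$ of $\End_A(M)$ such that $\Filt B\simeq\mod\Lambda_B$.
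\end{enumerate}
\end{proposition}

The algebra $\Lambda_B$ is local. Hence an object $X\in\Filt B$ corresponds to a $\Lambda_B$-module with $\dim\Hom_A(X,B)$ generators, and
\begin{equation}\label{eq:filt}
\dim X\leq \dim\Hom_A(X,B)\cdot\dim B\cdot\dim\Lambda_B .
\end{equation}

\begin{lemma}\label{lem:g-vectors}
\leavevmode
\begin{enumerate}
\item The $g$-vector of an indecomposable $\tau$-rigid module has entries of absolute value at most $d^{\,n-1}$.
\item Two non-isomorphic modules which are stable for the same weight have non-proportional dimension vectors.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Such a vector $g$ belongs to a basis of $\mathbb Z^n$ generating a maximal cone. By Proposition~\ref{prop:walls}(2), each of the $n-1$ facets containing $g$ is orthogonal to the dimension vector of a brick. These $n-1$ integer vectors are linearly independent and have Euclidean length at most $d$. Since $g$ is primitive, the vector of their signed maximal minors is a nonzero integer multiple of $g$. Hadamard's inequality gives the bound.

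(2) Suppose that the dimension vectors are proportional. The weights for which both modules are stable then form a nonempty open subset of a hyperplane. This subset avoids the interiors of the maximal cones, and it is not covered by the finitely many cones of dimension at most $n-2$. It therefore meets the relative interior of an $(n-1)$-dimensional cone. This contradicts Proposition~\ref{prop:walls}(2).
\end{proof}

\subsection{Two opposite slope functions}
From now on, we fix
\[
m:=d^2+1,\qquad \varepsilon:=m^{-n},\qquad \theta_i:=m^{\,i-n},\qquad \theta^*_i:=1-\theta_i .
\]
Let $\mu$ and $\mu^*=1-\mu$ be the slope functions of $\theta$ and $\theta^*$. The entries of both weights, and hence all slopes, lie in $[0,1]$.

\begin{lemma}\label{lem:gap}
The slopes of two non-isomorphic $\mu$-stable modules differ by more than $\varepsilon$. In particular, a Harder--Narasimhan filtration has at most $m^n$ factors. The same holds for $\mu^*$.
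\end{lemma}
\begin{proof}
Let $X$ and $Y$ be the two modules. If their dimension vectors were proportional, they would have the same slope and hence be stable for the same weight. Lemma~\ref{lem:g-vectors}(2) excludes this. Therefore
\[
z:=(\dim Y)\,\underline{\dim}\,X-(\dim X)\,\underline{\dim}\,Y
\]
is a nonzero integer vector. Since $|z_i|\leq d^2=m-1$, the integer $\sum_iz_im^{i-1}$ is nonzero. It follows that
\[
|\mu(X)-\mu(Y)|=\frac{\left|\sum_i\theta_iz_i\right|}{\dim X\cdot\dim Y}\geq\frac{m^{1-n}}{d^2}>\varepsilon .
\]
The interval $[0,1]$ contains at most $m^n$ numbers separated in this way. The same argument applies to $\mu^*$, because passing from $\mu$ to $\mu^*$ only changes the sign of a difference of slopes.
\end{proof}

\section{The dimension of a $\tau$-tilting finite algebra}\label{sec:dimension}

We keep the assumptions and notation of the previous section. Let $w$ be the largest value of $\dim\Lambda_B$ over the bricks $B$ which are $\mu$-stable or $\mu^*$-stable. Thus $w\leq w(A)$.

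For a finite-dimensional $A$-$A$-bimodule $L$, put
\[
\delta(L):=\sum_{i,j}(\theta_i-\theta_j)\dim e_iLe_j=\theta(DL)-\theta(L).
\]
Here $L$ and $DL$ are viewed as right modules, so $\theta(DL)$ records the left structure of $L$. The function $\delta$ is additive on exact sequences and satisfies $|\delta(L)|\leq\dim L$. Replacing $\theta$ by $\theta^*$ replaces $\delta$ by $-\delta$.

\subsection{Bimodules which are semistable on both sides}
A submodule of a semistable module is usually not semistable. The next lemma shows that it is, if it arises functorially from the action on the other side.

\begin{lemma}\label{lem:two-sided}
Let $L$ be a bimodule which is $\mu$-semistable of slope $s$ as a right module. Then $L$ has a filtration by sub-bimodules with at most $m^n$ factors, such that each factor $F$ is $\mu$-semistable of slope $s$ and $DF$ is $\mu$-semistable.
\end{lemma}
\begin{proof}
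For a left module $V$ and $t\in\mathbb R$, let $\Phi_t(V)\subseteq V$ be the annihilator of $(DV)_{>t}$. Then $\Phi_t$ is an additive subfunctor of the identity on left modules. Right multiplications are endomorphisms of the left module $L$. Hence $\Phi_t(L)$ is a sub-bimodule, and $\Phi_t(Le_j)=\Phi_t(L)e_j$ for every $j$.

We may assume that $L\neq0$, so that $s$ is rational. Apply Proposition~\ref{prop:presentation} to a positive integer multiple of $\eta_s$ lying in $\mathbb Z^n$, and let $p\colon P^-\to P^+$ be the resulting map. By part (3) of that proposition,
\[
\Hom_A(p,L)\colon\Hom_A(P^+,L)\longrightarrow\Hom_A(P^-,L)
\]
is an isomorphism of left modules. Its source and target are direct sums of modules $Le_j$. Applying $\Phi_t$ to it therefore gives the map $\Hom_A(p,\Phi_t(L))$, which is again an isomorphism. By part (3) once more, $\Phi_t(L)$ is $\mu$-semistable of slope $s$ as a right module.

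As $t$ varies, the $\Phi_t(L)$ form a filtration of $L$. Its factors are cokernels of maps between $\mu$-semistable modules of slope $s$, so they are $\mu$-semistable of slope $s$. Their duals are the Harder--Narasimhan factors of $DL$, of which there are at most $m^n$ by Lemma~\ref{lem:gap}.
\end{proof}

\subsection{The estimate for one layer}
The following inequality is the only place where the deformation algebras enter the upper bound. They enter additively.

\begin{proposition}\label{prop:layer}
Let $I'\subset I$ be two-sided ideals of $A$, and put $L:=I/I'$. Suppose that one of the following holds:
\begin{enumerate}
\item $L$ is $\mu$-semistable as a right module, and $\delta(L)\geq0$;
\item $L$ is $\mu^*$-semistable as a right module, and $\delta(L)\leq0$.
\end{enumerate}
Then
\begin{equation}\label{eq:layer}
\dim I/I'\ \leq\ d^2w+4\varepsilon^{-2}\dim A/I .
\end{equation}
\end{proposition}
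\begin{proof}
We treat case (1); case (2) is the same argument with $\theta^*$ in place of $\theta$. We may assume that $L\neq0$. Let $s$ be the slope of $L$. By Lemma~\ref{lem:gap}, there is a unique $\mu$-stable module $B$ of slope $s$, and no other $\mu$-stable module has its slope in $[s-\varepsilon,s+\varepsilon]$. Put
\[
\xi:=\eta_{s-\varepsilon},\qquad \zeta:=\eta_{s+\varepsilon}.
\]
The entries of $\xi$ and $\zeta$ have absolute value at most $2$. Choose an integer $N>0$ with $N\xi\in\mathbb Z^n$. Let $p\colon P^-\to P^+$ be given by Proposition~\ref{prop:presentation} for the weight $N\xi$, and put
\[
M:=\coker p,\qquad X:=M/MI'.
\]
We bound $\zeta(X)$ from below and from above.

\emph{The lower bound.} Every nonzero quotient of $B$ has slope at least $s$. Hence $\Hom_A(p,B)$ is surjective by Proposition~\ref{prop:presentation}(2), and
\[
\dim\Hom_A(M,B)=N\xi(B)=N\varepsilon\dim B\leq N\varepsilon d .
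\]
By Proposition~\ref{prop:presentation}(1), the last Harder--Narasimhan factor of $X$ has slope greater than $s-\varepsilon$. Consequently, each factor has slope equal to $s$ or greater than $s+\varepsilon$.

Let $X'$ be the factor of slope $s$, or zero if there is none. Then $X'$ lies in $\Filt B$ and is a quotient of $M$, so \eqref{eq:filt} gives $\dim X'\leq N\varepsilon d^2w$. The weight $\zeta$ is positive on all the other factors. Thus
\begin{equation}\label{eq:below}
\zeta(X)\geq\zeta(X')=-\varepsilon\dim X'\geq-N\varepsilon^2d^2w .
\end{equation}

\emph{The upper bound.} Tensor $p$ with the exact sequence
\[
0\longrightarrow L\longrightarrow A/I'\longrightarrow A/I\longrightarrow0 .
\]
The snake lemma gives an exact sequence of right modules
\begin{equation}\label{eq:snake}
Y\longrightarrow M\otimes_AL\longrightarrow X\longrightarrow M/MI\longrightarrow0,
\end{equation}
where $Y$ is a submodule of $P^-\otimes_AA/I$ and $M/MI$ is a quotient of $P^+\otimes_AA/I$. Therefore
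\begin{equation}\label{eq:error}
\dim Y+\dim M/MI\leq\sum_iN|\xi_i|\dim e_i(A/I)\leq2N\dim A/I .
\end{equation}

The modules $P^\pm\otimes_AL$ are direct sums of the summands $e_iL$ of $L$, so they are $\mu$-semistable of slope $s$. The same is then true of $M\otimes_AL=\coker(p\otimes_AL)$. Moreover,
\begin{align*}
\dim M\otimes_AL
&\geq\dim P^+\otimes_AL-\dim P^-\otimes_AL\\
&=N\sum_i(\theta_i-s+\varepsilon)\dim e_iL\\
&=N\bigl(\delta(L)+\varepsilon\dim L\bigr)\ \geq\ N\varepsilon\dim L .
\end{align*}
Hence $\zeta(M\otimes_AL)=-\varepsilon\dim M\otimes_AL\leq-N\varepsilon^2\dim L$. Since $|\zeta(Z)|\leq2\dim Z$ for every module $Z$, we obtain from \eqref{eq:snake} and \eqref{eq:error} that
\begin{equation}\label{eq:above}
\zeta(X)\leq-N\varepsilon^2\dim L+4N\dim A/I .
\end{equation}

Comparing \eqref{eq:below} with \eqref{eq:above} and dividing by $N\varepsilon^2$ gives \eqref{eq:layer}.
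\end{proof}

\subsection{Reversing the slope function}
We now remove the condition on the sign of $\delta$ for layers which are semistable on both sides.

\begin{proposition}\label{prop:reverse}
Let $I'\subsetneq I$ be two-sided ideals of $A$ such that $L:=I/I'$ and $DL$ are both $\mu$-semistable as right modules. Then there is a chain of two-sided ideals
\[
I=I_0\supset I_1\supset\cdots\supset I_q=I',\qquad q\leq m^n,
\]
in which every pair $I_k\subset I_{k-1}$ satisfies \eqref{eq:layer}.
\end{proposition}
\begin{proof}
Put $s:=\mu(L)$ and $t:=\mu(DL)$, so that $\delta(L)=(t-s)\dim L$. If $t\geq s$, then Proposition~\ref{prop:layer}(1) applies and we take $q=1$.

Suppose that $t<s$. Both numbers are slopes of $\mu$-stable modules, so $t<s-\varepsilon$. Let $Q$ be a quotient bimodule of $L$. Semistability of $L$ gives $\theta(Q)\geq s\dim Q$. Since $DQ$ is a submodule of $DL$, we also have $\theta(DQ)\leq t\dim Q$. Hence
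\begin{equation}\label{eq:negative}
\delta(Q)\leq-\varepsilon\dim Q .
\end{equation}

Let the ideals $I_k$ be given by the Harder--Narasimhan filtration of the right module $L$ with respect to $\mu^*$. There are at most $m^n$ factors $F_k:=I_{k-1}/I_k$, and each is $\mu^*$-semistable. If $\delta(F_k)\leq0$, then Proposition~\ref{prop:layer}(2) gives the required inequality.

If $\delta(F_k)>0$, we apply \eqref{eq:negative} to $Q=I/I_k$. This yields
\begin{align*}
\varepsilon\dim F_k\leq\varepsilon\dim I/I_k
&\leq-\delta(I/I_k)\\
&=-\delta(I/I_{k-1})-\delta(F_k)\leq\dim A/I_{k-1}.
\end{align*}
Since $\varepsilon^{-1}\leq4\varepsilon^{-2}$, the pair $I_k\subset I_{k-1}$ satisfies \eqref{eq:layer} in this case too.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}
We prove a slightly stronger statement, in which the upper bound involves at most $2m^n$ bricks.

\begin{theorem}\label{thm:dimension}
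We have $\dim A\leq C(n,d)\,w$. Moreover, every brick $B$ satisfies $\dim\Lambda_B\leq d^{\,2n-2}\dim A$.
\end{theorem}
\begin{proof}
The Harder--Narasimhan filtration of $A_A$ with respect to $\mu$ consists of two-sided ideals and has at most $m^n$ factors. Refine each factor by Lemma~\ref{lem:two-sided}, and then each new factor by Proposition~\ref{prop:reverse}. We obtain a chain of two-sided ideals
\[
A=I_0\supset I_1\supset\cdots\supset I_\ell=0,\qquad \ell\leq m^{3n},
\]
in which every step satisfies \eqref{eq:layer}.

Put $a_k:=\dim A/I_k$ and $c:=4\varepsilon^{-2}=4m^{2n}$. Then $a_0=0$ and
\[
a_k\leq(1+c)\,a_{k-1}+d^2w .
\]
Since $d^2\leq c$ and $1+c\leq5m^{2n}$, it follows that
\[
\dim A=a_\ell\leq d^2w\,\frac{(1+c)^\ell-1}{c}\leq(1+c)^\ell\,w\leq C(n,d)\,w .
\]

For the second assertion, choose $M$ as in Proposition~\ref{prop:walls}(3), and let $P\to M$ be a projective cover. By Lemma~\ref{lem:g-vectors}(1), each $P_i$ occurs in $P$ at most $d^{\,n-1}$ times. Every endomorphism of $M$ lifts to $P$, so
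\[
\dim\Lambda_B\leq\dim\End_A(M)\leq\dim\End_A(P)\leq d^{\,2n-2}\dim A .\qedhere
\]
\end{proof}

Theorem~\ref{thm:1} follows, because $w\leq w(A)$. One consequence is that the ideal acting trivially on all self-extensions of bricks is bounded linearly in terms of its codimension.

\begin{corollary}
Let $I$ be the ideal of elements of $A$ which annihilate $\Filt B$ for every brick $B$. Then $\dim A\leq C(n,d)\,d^{\,2n-2}\dim A/I$.
\end{corollary}
\begin{proof}
The algebras $A$ and $A/I$ have the same simple modules, the same bricks and the same categories $\Filt B$. Thus $w(A)=w(A/I)$. Apply the upper bound of Theorem~\ref{thm:1} to $A$ and the lower bound to $A/I$.
\end{proof}

The next two examples show why non-simple bricks and the second slope function are needed.

\begin{example}\label{ex:nakayama}
Let $A$ be the path algebra of an oriented cycle with $n\geq2$ vertices, modulo the paths of length $nk$. Then $\dim A=n^2k$, and the bricks are the uniserial modules of length at most $n$. Those of length less than $n$, including the simple modules, have $\Lambda_B=K$. Those of length $n$ have $\Lambda_B\cong K[t]/(t^k)$. Thus $w(A)=k$, but the deformation algebras of the simple modules do not detect $k$.
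\end{example}

\begin{example}\label{ex:product}
Let $R=K[u]/(u^k)$ and $S=K[v]/(v^k)$ with $k\geq2$, and consider the $\tau$-tilting infinite algebra
\[
A=\begin{pmatrix}R&R\otimes_KS\\0&S\end{pmatrix}.
\]
For every module $X$, the subspace $Xe_2$ is a submodule. Hence, if $\theta_1<\theta_2$, the only $\mu$-stable modules are the two simple modules. Their deformation algebras have dimension $k$, whereas $\dim A=k^2+2k$. So the stable modules of a single slope function do not give a linear bound, even when there are only two of them.
\end{example}

\section{The growth of complete algebras}\label{sec:growth}

Let $\Lambda$ be a complete algebra with radical $J$, and let $B$ be a brick. Then $\Filt B$ is a length category with the single simple object $B$, and $\Ext^1(B,B)$ is finite-dimensional. By \cite{Gabriel}, $\Filt B$ is equivalent to the category of finite-dimensional modules over a complete local algebra $\Lambda_B$ with $\dim\Ext^1(B,B)$ topological generators.

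It follows that $h_{\Lambda_B}(N)$ is the greatest length of an object of $\Filt B$ with simple top and Loewy length at most $N$. Here length, top and Loewy length are all computed in $\Filt B$.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Put $A_N:=\Lambda/J^N$. Every brick over $A_N$ is a brick over $\Lambda$. Hence $A_N$ is $\tau$-tilting finite, and Theorem~\ref{thm:dimension} applies to it with the given $n$ and $d$.

For a brick $B$ over $A_N$, let $\mathcal F_N$ be the category of objects of $\Filt B$ annihilated by $J^N$. It is closed under subobjects and quotients in $\Filt B$. Let $\Lambda_{B,N}$ be the deformation algebra of $B$ over $A_N$, so that $\mathcal F_N\simeq\mod\Lambda_{B,N}$.

For the first inequality, let $B$ be any brick over $\Lambda$. Since $BJ^d=0$, an object of $\Filt B$ of Loewy length at most $N$ lies in $\mathcal F_{dN}$. If it has simple top, it is a quotient of the indecomposable projective object of $\mathcal F_{dN}$. Theorem~\ref{thm:dimension} now gives
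\[
h_{\Lambda_B}(N)\leq\dim\Lambda_{B,dN}\leq d^{\,2n-2}\,h_\Lambda(dN).
\]

For the second inequality, put $c:=nd^{\,n-1}$ and let $B$ be a brick over $A_N$. By Proposition~\ref{prop:walls}(3), $\Lambda_{B,N}$ is a quotient of $E:=\End_{A_N}(M)$ for an indecomposable $\tau$-rigid $A_N$-module $M$. By Lemma~\ref{lem:g-vectors}(1), the top $M/MJ$ has dimension at most $c$. The ideal $\rad E$ acts nilpotently on this top, so $(\rad E)^cM\subseteq MJ$. Iterating, we obtain
\[
(\rad E)^{cN}M\subseteq MJ^N=0 .
\]
Hence $(\rad\Lambda_{B,N})^{cN}=0$.

The indecomposable projective object of $\mathcal F_N$ therefore has simple top and Loewy length at most $cN$. Its length is $\dim\Lambda_{B,N}$, so $\dim\Lambda_{B,N}\leq h_{\Lambda_B}(cN)$. By Theorem~\ref{thm:1},
\[
h_\Lambda(N)=\dim A_N\leq C(n,d)\,w(A_N)\leq C(n,d)\,H(cN).\qedhere
\]
\end{proof}

Define the \emph{growth degree} of a complete algebra by
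\[
\gamma(\Lambda):=\limsup_{N\to\infty}\frac{\log h_\Lambda(N)}{\log N}.
\]
This is the Gelfand--Kirillov dimension of its associated graded algebra.

\begin{corollary}
Let $\Lambda$ be a complete algebra with finitely many bricks.
\begin{enumerate}
\item $\gamma(\Lambda)=\max_B\gamma(\Lambda_B)$.
\item $\Lambda$ is finite-dimensional if and only if every $\Lambda_B$ is.
\item $\Lambda$ has exponential growth if and only if some $\Lambda_B$ has.
\item If every $\Lambda_B$ is commutative, then $\gamma(\Lambda)$ is the largest Krull dimension of the algebras $\Lambda_B$. In particular, it is an integer.
\item If $\dim\Ext^1(B,B)\leq1$ for every brick $B$, then $h_\Lambda(N)=O(N)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The maximum defining $H$ is taken over a finite set, so (1)--(3) follow from the two inequalities of Theorem~\ref{thm:2}. For (4), a commutative $\Lambda_B$ is a noetherian local ring, and its Hilbert--Samuel function is eventually a polynomial whose degree is the Krull dimension. For (5), each $\Lambda_B$ is a quotient of $K[[t]]$, so $H(N)\leq N$.
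\end{proof}

\end{document}
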